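# A short proof of the generalized Mader inversion formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antipov and Rubin extended Mader's inversion formulas to the totally geodesic Radon transform, in every dimension, on Euclidean, spherical and hyperbolic space. We give one short elementary proof for all three spaces. The law of sines removes the curvature, a first-order recursion settles even dimensions, and an average over a circle reduces odd dimensions to even ones. The proof needs weaker hypotheses than the original and corrects one of its constants.

## 1. The theorem and its history

Let $X$ be $\mathbb R^n$, $\mathbb S^n$ or $\mathbb H^n$, with curvature $\kappa=0,1,-1$. Write $\operatorname{sn}d=d,\ \sin d,\ \sinh d$ respectively, and put $\rho(\cdot,\cdot)=\operatorname{sn}d(\cdot,\cdot)$, where $d$ is geodesic distance. Let $\varepsilon=2$ on the sphere and $\varepsilon=1$ otherwise. Let $\sigma_m$ be the area of $\mathbb S^m$, and set
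$$\gamma_0=1,\qquad \gamma_m=(m-1)!\,\sigma_{m-1}\quad(m\ge1).$$

Fix $1\le k\le n-1$. Let $\Xi$ be the space of complete $k$-dimensional totally geodesic submanifolds of $X$, and let $Rf(\xi)=\int_\xi f$. An invariant measure $d\xi$ on $\Xi$ is determined by the constant $\beta$ in
$$\int_\Xi Rf\,d\xi=\beta\int_X f .$$
We allow any normalization and put $A=\varepsilon\beta\sigma_{n-k-1}$. The measures of [AR] have $\beta=1$ on $\mathbb R^n$ and $\mathbb H^n$, and $\beta=\sigma_k/\sigma_n$ on $\mathbb S^n$; see §4.

Fix $x\in X$, write $\rho=\rho(x,\xi)$, and define for $r\ge0$
$$L(r)=\int_\Xi Rf(\xi)\,\rho^{k+1-n}\operatorname{sgn}(\rho-r)\,d\xi,\qquad
\tilde L(r)=\int_\Xi Rf(\xi)\,\rho^{k+1-n}\log|\rho^2-r^2|\,d\xi .$$

**Theorem 1.** *Let $f$ be continuous on $X$, of class $C^{\lceil k/2\rceil}$ near $x$, and even if $X=\mathbb S^n$. Assume*
$$\int_X|f(y)|\,\bigl(2+\rho(x,y)\bigr)^{k+1-n}\log\bigl(2+\rho(x,y)\bigr)\,dy<\infty. \tag{D}$$

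*(i) If $k$ is even, then $L$ is $C^{k+1}$ on some interval $[0,\delta)$, and*
$$L^{(k+1)}(0)=2(-1)^{(k+2)/2}A\,\gamma_k\,f(x).$$

*(ii) If $k$ is odd, then $\tilde L$ is $C^{k+1}$ on some interval $[0,\delta)$, and*
$$\tilde L^{(k+1)}(0)=\pi(-1)^{(k-1)/2}A\,\gamma_k\,f(x).$$

Condition (D) is automatic on the sphere. On the other two spaces it holds if $f(y)=O(\rho(x,y)^{-\mu})$ at infinity for some $\mu>k+1$, and so for every rapidly decreasing $f$.

### Previous work

Mader [M] proved the formulas for hyperplanes in $\mathbb R^n$. The general case is the main theorem of Antipov and Rubin [AR, Theorem 2.1]. They assume that $f$ is $C^\infty$, rapidly decreasing with all derivatives, and even on the sphere. They also extend a related formula of Helgason [H, p. 116], which is Theorem 2 below. Rubin [R, §6] later gave a detailed proof of Helgason's Euclidean formula and restated the generalized Mader formulas without proof. I know of no proof of the general theorem other than that of [AR].

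That proof treats the three spaces separately. In each space it starts from two integral identities for the shifted dual Radon transform, and splits the resulting integral into a polynomial and a remainder. For odd $k$ it rests on an evaluation of
$$\int_0^1(1-v^2)^{k/2-1}\log|u^2-v^2|\,dv, \tag{1}$$
obtained by contour integration around branch cuts and a residue at infinity [AR, Lemma 2.3 and §6].

### What is new

The contribution is the proof in §2.

- One geometric lemma, proved here, replaces the six integral identities and the three separate derivations. The shifted dual transform is not needed.
- The odd case $k$ follows from the even-dimensional computation in dimension $k+1$, through identity (8). The family (1) is never evaluated. Only its first member occurs, as the circle average (7), which we prove in a few lines.
- There is no polynomial splitting and no remainder to estimate.

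The proof uses uniqueness of invariant measures, calculus, and the textbook integral
$$\frac1{2\pi}\int_0^{2\pi}\log|e^{i\theta}-w|\,d\theta=\log^+|w|\qquad(w\in\mathbb C). \tag{2}$$
It needs only $\lceil k/2\rceil$ derivatives near $x$, and no decay of derivatives.

Our constants agree with those of [AR], except on the sphere with $k$ even. There the printed constant lacks the factor $2(-1)^{(k+2)/2}$, as the example $f=1$ in §4 confirms.

The individual tools are classical. Averaging about $x$ goes back to Funk and Radon, and (4) is Helgason's duality for a double fibration [H]. The recursion (6) is the usual passage between dimensions $m$ and $m+2$ for radial functions. Deducing one parity from the other is in the spirit of Hadamard's method of descent.

## 2. Proof of Theorem 1

Let $M(t)$ be the mean of $f$ over $\{y:\rho(x,y)=t\}$. On $\mathbb S^n$ this set consists of two antipodal spheres, on which $f$ has the same mean. Put
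$$g(t)=\frac{M(t)}{\sqrt{1-\kappa t^2}},$$
with $g(t)=0$ for $t\ge1$ on the sphere. Then $g$ is $C^{\lceil k/2\rceil}$ on some $[0,\delta)$ with $\delta<1$, and $g(0)=f(x)$.

In the variable $t=\rho(x,y)$, the polar volume element is $t^{n-1}(1-\kappa t^2)^{-1/2}\,dt\,d\omega$. Hence
$$\int_X f(y)\,h(\rho(x,y))\,dy=\varepsilon\int_{\mathbb R^n}g(|z|)\,h(|z|)\,dz. \tag{3}$$
In particular, (D) makes $g(|z|)\log(2+|z|)$ integrable over $\mathbb R^{k+1}$. So we may define
$$G_0=g,\qquad G_m(r)=\int_{\mathbb R^m}g\Bigl(\sqrt{r^2+|v|^2}\Bigr)\,dv\qquad(1\le m\le k+1).$$

### Removing the curvature

**Lemma 1.** *We have*
$$\int_\Xi Rf(\xi)\,\rho^{k+1-n}a(\rho)\,d\xi=A\int_0^\infty G_k(s)\,a(s)\,ds,$$
*provided the right side is finite when $f,a$ are replaced by $|f|,|a|$.*

*Proof.* We may assume $f,a\ge0$. First,
$$\int_\Xi\int_\xi H(y,\xi)\,dy\,d\xi=\beta\int_X\ \operatorname*{mean}_{\xi\ni y}H(y,\xi)\,dy. \tag{4}$$
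Indeed, both sides define invariant measures on the homogeneous space of pairs $y\in\xi$, so they are proportional. Taking $H$ independent of $\xi$ identifies the constant.

For $y\in\xi$, let $z\in T_yX$ be the vector of length $\rho(x,y)$ pointing toward $x$, and let $z^\perp$ be its component normal to $\xi$. The law of sines says that
$$\rho(x,\xi)=|z^\perp|. \tag{5}$$
To check this, note that $z=x-y$ in $\mathbb R^n$. On the sphere or the hyperboloid, $z=x-cy$ for a scalar $c$, and $\xi$ is cut out by a linear subspace containing $y$. In each case $z^\perp$ is independent of $y\in\xi$. When $y$ is a point of $\xi$ nearest to $x$, we have $z=z^\perp$, which proves (5).

Put $b(s)=s^{k+1-n}a(s)$. To average $b(|z^\perp|)$ over all $\xi\ni y$, we may fix the plane $T_y\xi$ and rotate $z$ instead. The average is therefore $h(\rho(x,y))$, where $h(t)$ is the mean of $b(|u|)$ over the sphere $|(v,u)|=t$ in $\mathbb R^k\times\mathbb R^{n-k}$. By (4) and (3),
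$$\int_\Xi Rf\,b(\rho)\,d\xi
=\varepsilon\beta\int_{\mathbb R^{n-k}}\int_{\mathbb R^k}g\Bigl(\sqrt{|u|^2+|v|^2}\Bigr)\,b(|u|)\,dv\,du
=A\int_0^\infty G_k(s)\,a(s)\,ds.\qquad\square$$

### The recursion

**Lemma 2.** *For even $m\le k+1$, the function $G_m$ is $C^m$ on $[0,\delta)$, and*
$$G_m^{(m)}(0)=(-1)^{m/2}\gamma_m\,f(x).$$

*Proof.* This holds for $m=0$. Let $m\le k-1$ be even. Polar coordinates in two of the variables give $G_{m+2}(r)=2\pi\int_r^\infty t\,G_m(t)\,dt$. Thus, on $[0,\delta)$,
$$G_{m+2}'(r)=-2\pi r\,G_m(r). \tag{6}$$
Each step gains a derivative, so $G_{2j}$ is $C^{\lceil k/2\rceil+j}$. This gives the asserted smoothness. Differentiating (6) $m+1$ times at $0$ gives
$$G_{m+2}^{(m+2)}(0)=-2\pi(m+1)\,G_m^{(m)}(0).$$
Also $\gamma_{m+2}=2\pi(m+1)\gamma_m$, since $\sigma_1=2\pi$ and $\sigma_{m+1}=2\pi\sigma_{m-1}/m$ for $m\ge1$. The lemma follows by induction. $\square$

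### Even $k$

Lemma 1 gives
$$L(r)=A\int_0^\infty G_k-2A\int_0^r G_k .$$
So $L'=-2A\,G_k$, and Lemma 2 proves (i).

### Odd $k$

Given $t>0$ and $r\ge0$, choose $w\in\mathbb C$ with $w+w^{-1}=2r/t$. Then
$$|t\cos\theta-r|=\tfrac t2\,|e^{i\theta}-w|\,|e^{i\theta}-w^{-1}|.$$
If $r\le t$, then $|w|=1$. If $r>t$, we may take $\log w=\operatorname{arcosh}(r/t)$. So (2) gives
$$\frac1{2\pi}\int_0^{2\pi}\log|t\cos\theta-r|\,d\theta
=\log\frac t2+\mathbf 1_{\{t<r\}}\int_t^r\frac{ds}{\sqrt{s^2-t^2}}. \tag{7}$$

Let $0\le r<\delta$. Apply Lemma 1, write $G_k(|s|)=\int_{\mathbb R}G_{k-1}(\sqrt{s^2+v^2})\,dv$, and use polar coordinates in the $(s,v)$-plane:
$$\tilde L(r)=A\int_{\mathbb R}G_k(|s|)\log|s-r|\,ds
=A\int_0^\infty t\,G_{k-1}(t)\int_0^{2\pi}\log|t\cos\theta-r|\,d\theta\,dt .$$

These integrals converge absolutely, even with $|f|$ in place of $f$. Indeed, by (7) and $|\log u|=2\log^+u-\log u$, the circle mean of $\bigl|\log|t\cos\theta-r|\bigr|$ is at most $2\log(1+t)-\log(t/2)$. This is integrable against $t\,G_{k-1}(t)\,dt$: near $0$ because $G_{k-1}$ is bounded there, and elsewhere by (D).

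Now insert (7), use $2\pi t\,G_{k-1}(t)=-G_{k+1}'(t)$ for $t<r$, and change the order of integration:
$$\tilde L(r)-\tilde L(0)=-A\int_0^r\int_0^s\frac{G_{k+1}'(t)}{\sqrt{s^2-t^2}}\,dt\,ds .$$
Substituting $t=s\sin\theta$, we obtain
$$\boxed{\ \tilde L'(r)=-A\int_0^{\pi/2}G_{k+1}'(r\sin\theta)\,d\theta.\ } \tag{8}$$

Since $k+1$ is even, Lemma 2 lets us differentiate (8) $k$ more times under the integral sign. This gives
$$\tilde L^{(k+1)}(0)=(-1)^{(k-1)/2}A\,f(x)\,\gamma_{k+1}\int_0^{\pi/2}\sin^k\theta\,d\theta .$$
Finally,
$$\gamma_{k+1}\int_0^{\pi/2}\sin^k\theta\,d\theta=k!\,\sigma_k\cdot\frac{\sigma_{k+1}}{2\sigma_k}=\pi\gamma_k .$$
This proves (ii) and completes the proof of Theorem 1. $\blacksquare$

## 3. The Helgason-type formula

Lemma 2 also gives the other theorem of Antipov and Rubin [AR, Theorem 2.2]. Let $R_r^*\varphi(x)$ be the mean of $\varphi$ over all $\xi$ with $\rho(x,\xi)=r$. These $\xi$ form one orbit of the rotations about $x$.

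**Theorem 2.** *If $k$ is even and $f$ is as in Theorem 1, then*
$$\partial_r^k\Bigl[(1-\kappa r^2)^{(k-1)/2}\,R_r^*Rf(x)\Bigr]_{r=0}=\varepsilon(-1)^{k/2}\gamma_k\,f(x).$$

*Proof.* We use the standard computation of the transform of a radial function. Compare [H], and [DK] for a treatment of all three curvatures at once.

Fix $\xi$ with $\rho(x,\xi)=r$, where $\kappa r^2<1$. Averaging $f$ over the rotations about $x$ gives
$$R_r^*Rf(x)=\int_\xi M(\rho(x,y))\,dy.$$
Let $p$ be the point of $\xi$ nearest to $x$. For $y\in\xi$ put $t=\rho(x,y)$ and $s=\rho(p,y)$, and let $c=\sqrt{1-\kappa r^2}$. Pythagoras' theorem gives
$$t^2=r^2+c^2s^2,\qquad 1-\kappa t^2=c^2(1-\kappa s^2).$$
For $\kappa=\pm1$ this is the square of $\cos d(x,y)=\cos d(x,p)\cos d(p,y)$ or of its analogue with $\cosh$.

Thus $M(t)/\sqrt{1-\kappa s^2}=c\,g(t)$. Polar coordinates on $\xi$ about $p$, as in (3), now yield
$$R_r^*Rf(x)=\varepsilon c\int_{\mathbb R^k}g\Bigl(\sqrt{r^2+c^2|v|^2}\Bigr)\,dv=\varepsilon\,c^{1-k}\,G_k(r). \tag{9}$$
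This holds for either parity of $k$. For even $k$, Lemma 2 finishes the proof. $\blacksquare$

## 4. Comparison of constants

This section is not used in the proofs.

**Normalizations.** On $\mathbb R^n$, [AR] uses the probability measure on directions times Lebesgue measure on translations, so $\beta=1$ by Fubini. On $\mathbb S^n$ it uses the probability measure, and $f=1$ gives $\beta=\sigma_k/\sigma_n$. On $\mathbb H^n$ its measure is normalized by
$$\int_\Xi\varphi\,d\xi=\sigma_{n-k-1}\int_0^\infty R_r^*\varphi(x)\,(1+r^2)^{(k-1)/2}\,r^{n-k-1}\,dr .$$
For $\varphi=Rf$, formulas (9) and (3) turn the right side into $\int_{\mathbb R^n}g(|z|)\,dz=\int_Xf$. So $\beta=1$.

**The sphere with $k$ even.** With these normalizations, the constant in Theorem 1(i) is
$$4(-1)^{(k+2)/2}\,\sigma_{n-k-1}\,\sigma_k\,\sigma_{k-1}\,(k-1)!/\sigma_n .$$
The constant printed in [AR] is $2\sigma_{n-k-1}\sigma_k\sigma_{k-1}(k-1)!/\sigma_n$. The missing factor is present in their computation and is dropped in its last line.

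For an independent check, take $n=3$, $k=2$ and $f=1$. Then $Rf=4\pi$. Also $\rho=|x\cdot\nu|$, where $\nu$ is the unit normal of $\xi$, so $\rho$ has density $\frac4\pi\sqrt{1-s^2}$ on $[0,1]$. Hence
$$L'(r)=-32\sqrt{1-r^2},\qquad L'''(0)=32.$$
Our constant is $4\sigma_0\sigma_2\sigma_1/\sigma_3=32$, whereas the printed one is $16$.
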